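\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ac}{\mathrm{ac}}
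\newcommand{\njc}{n\text{-}\mathrm{jc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Recovering a singularity from its local jet schemes]{Recovering a singularity from its local jet schemes in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Can a germ be recovered from its local jet schemes when no morphism of germs is given?
We answer this question for all Noetherian germs at rational points over an algebraically closed field.
In positive characteristic, the tower of local jet schemes determines the completed local ring.
In characteristic zero, it determines exactly the quotient of this ring by the arc closure of zero,
and one local jet scheme of large order determines this quotient to any prescribed precision.
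\end{abstract}

\maketitle

\section{Introduction}

Arc spaces entered singularity theory through the work of Nash \cite{Nas95}, and since \cite{DL99,Mus02} many invariants of a singularity have been computed from its jet schemes. This paper is about recovering the singularity itself.

Let $k$ be an algebraically closed field and $(X,o)$ the germ of a Noetherian $k$-scheme at a $k$-point. Write $X_m^o$ for the scheme of $m$-jets centered at $o$. Following a question of Hauser, de Fernex, Ein and Ishii \cite{dFEI18} studied morphisms of germs that induce isomorphisms on all of these schemes. They found that the obstruction for such a closed immersion to be an isomorphism is an ideal $(0)^\ac\subset\cO_{X,o}$, the \emph{arc closure} of zero. Their main theorem says that this ideal vanishes for homogeneous germs, for reduced germs of finite type, and for hypersurfaces. Mallory \cite{Mal20} stated the same vanishing for all Noetherian germs with separable residue field, although in characteristic zero this statement needs a correction (Example~\ref{eg}).

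All of these results start from a morphism of germs. For the whole jet schemes $X_m$ a morphism is indispensable: Ishii and Winkelmann \cite{IW10} found nonisomorphic varieties whose jet schemes are isomorphic, compatibly with the truncation maps.

We show that in the local problem neither the morphism nor any hypothesis on the singularity is needed. Our main result, Theorem~\ref{main}, says that there are isomorphisms $X_m^o\cong Y_m^o$ for all $m$, compatible with truncations, if and only if
\[
\widehat\cO_{X,o}\cong\widehat\cO_{Y,o}\quad(\operatorname{char}k>0),
\qquad
\widehat\cO_{X,o}/(0)^\ac\cong\widehat\cO_{Y,o}/(0)^\ac\quad(\operatorname{char}k=0).
\]
In characteristic zero we also remove the compatibility, in a uniform way (Theorem~\ref{uniform}). An isomorphism $X_m^o\cong Y_m^o$ for a single $m$, larger than a bound depending only on $n$ and on the embedding dimension, makes the two local rings isomorphic modulo the $n$-jet closures of zero. We do not know whether the compatibility can be removed in positive characteristic.

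Both theorems are reduced to a statement about the graded coordinate ring of $X_\infty^o$. For the whole jet schemes the graded problem is immediate, as $\cO_X$ is the part of degree zero \cite{IW10}. Here that part is just $k$. We recover the local ring from its map to the completed graded ring given by evaluating arcs at $t=1$.

In positive characteristic we use the theorem of Erman, Sam and Snowden on big polynomial rings, and we adapt their criterion for polynomiality \cite{ESS19}. In characteristic zero we use the iterated integrals and shuffle product of Chen and Ree \cite{Che57,Ree58}, and the action of $t$ on differentials of jet schemes described in \cite{dFD20}. Endomorphisms of the module of differentials play the role that the centroid plays for loop algebras \cite{ABP04}. Smooth factors are split off by Zariski's method \cite{Lip65}, which Chiu and Hauser applied to constant arcs in \cite{CH23}.

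\section{The local isomorphism problem without a morphism}

The field $k$ is algebraically closed, and all morphisms are over $k$. A \emph{germ} $(X,o)$ always has a Noetherian local ring with residue field $k$. Its local jet schemes depend only on the completion of this ring.

\begin{defi}
Two germs $(X,o)$ and $(Y,o)$ have \emph{isomorphic jet towers} if there are isomorphisms $X_m^o\cong Y_m^o$, for $m\in\N$, commuting with the truncation maps.
\end{defi}

\begin{problem}\label{prob}
When do two germs have isomorphic jet towers?
\end{problem}

Write $R=\widehat\cO_{X,o}=S/I$, where $S=k[[x_1,\dots,x_e]]$ has maximal ideal $\fn$ and $I\subset\fn^2$. Let $\fm$ be the maximal ideal of $R$. Objects attached to $Y$ carry a prime.

Let $P=k[x_{a,j}\mid 1\le a\le e,\ j\ge1]$, graded by $\deg x_{a,j}=j$. The ideal generated by the variables, in $P$ or in any algebra obtained from it, is denoted by $\fM$. Put $x_a(t)=\sum_jx_{a,j}t^j$, and define $D_jf\in P_j$ for $f\in S$ by $f(x(t))=\sum_{j\ge0}(D_jf)t^j$. Let $I_\infty\subset P$ be generated by the $D_jf$ with $f\in I$. Then $X_\infty^o$ is the spectrum of the graded algebra
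\[
B=B(R):=P/I_\infty .
\]
Keeping only the generators and relations of degree at most $m$ gives the coordinate ring $B^{(m)}$ of $X_m^o$, which agrees with $B$ in degrees at most $m$. We set $B^{(\infty)}=B$. The closures defined in \cite{dFEI18} are
\[
I^{\njc}=\{f\mid D_jf\in I_\infty\text{ for }0\le j\le n\}\supset\fn^{n+1},
\qquad I^\ac=\bigcap_nI^{\njc}.
\]
Their images in $R$ are the corresponding closures of zero.

For a graded algebra $C$ and $N\ge1$, let $C\langle N\rangle$ be the quotient by the ideal generated by the $C_j$ with $N\nmid j$, with degrees divided by $N$. Then $B^{(m)}\langle N\rangle=B^{(\lfloor m/N\rfloor)}$. The quotient map $\pi_N\colon B\to B\langle N\rangle=B$ sends $D_{Nj}f$ to $D_jf$. A graded isomorphism $\Phi$ induces another one, $\Phi_N$, with $\Phi_N\pi_N=\pi_N\Phi$.

\begin{lem}\label{ML}
Let $G_1\leftarrow G_2\leftarrow\cdots$ be linear algebraic groups. The image of $\varprojlim G_n(k)$ in $G_n$ is the image of $G_{n'}$ for $n'\gg n$. Every compatible system of nonempty $G_n(k)$-torsors has a nonempty limit.
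\end{lem}

\begin{proof}
The images of the $G_{n'}$ in $G_n$ are closed, so they stabilize. Thus both systems satisfy the Mittag-Leffler condition.
\end{proof}

In particular, $R\cong R'$ if they are isomorphic modulo every power of the maximal ideals. Likewise $B\cong B'$ as graded algebras if this holds for all the quotients $B/B_{>m}$.

\begin{lem}\label{chev}
If $R/(0)^{\njc}\cong R'/(0)^{\njc}$ for all $n$, then $R/(0)^\ac\cong R'/(0)^\ac$.
\end{lem}

\begin{proof}
In the complete ring $R/(0)^\ac$ the jet closures decrease to zero. By Chevalley's lemma they eventually lie in any given power of the maximal ideal. The same holds for $R'$, and Lemma~\ref{ML} applies.
\end{proof}

\begin{prop}\label{tower}
If the jet towers are isomorphic, then $B\cong B'$ as graded algebras.
\end{prop}

\begin{proof}
The case $m=1$ gives $e=e'$. Fix $m$ and let $\phi\colon X_m^o\to Y_m^o$ be the given isomorphism. Let $O=k[x_{a,j}\mid j\le m]/\fM^{m+1}$. The spans of the $x_{a,j}$ with $j\le l$ form a flag in $\fM/\fM^2$, and we let $G$ be the group of automorphisms of $O$ preserving it.

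For a $k$-point $\alpha$ of $X_m^o$, translating $\alpha$ to the origin turns the ideal of $X_m^o$ into an ideal $J_\alpha\subset O$. For $c\in\mathbb G_m$ we have $J_{c\cdot\alpha}\in GJ_\alpha$, and the limit of these subspaces as $c\to0$ contains $J_0$. Hence $\dim J_\alpha\ge\dim J_0$, and in case of equality $J_0\in\overline{GJ_\alpha}$ in the Grassmannian.

The embedding dimension at $0$, at $\phi(0)$ and at $\phi^{-1}(0)$ is $em$. At these points the flag is the one induced by the truncation maps. Therefore $J'_{\phi(0)}\in GJ_0$ and $J_{\phi^{-1}(0)}\in GJ_0'$. It follows that the four ideals have the same dimension, and that each of the orbits $GJ_0$ and $GJ_0'$ lies in the closure of the other. So the orbits coincide.

We may thus view the two gradings as cocharacters of the group of flag-preserving automorphisms of $O/J_0$. After a conjugation they lie in one maximal torus. Both have weight $l$ on the $l$-th quotient of the flag, so their ratio is trivial on $\fM/\fM^2$, and hence trivial. This gives a graded isomorphism $B/B_{>m}\cong B'/B'_{>m}$. Now use Lemma~\ref{ML}.
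\end{proof}

\section{Graded isomorphisms in positive characteristic}

In this section $k$ has characteristic $p>0$, and $q$ denotes a power of $p$. We enlarge $B$ by allowing certain infinite sums. The homomorphisms out of the resulting algebra turn out to be easy to describe, and $R$ can be read off from them.

\begin{defi}
Let $G$ be a commutative graded algebra with $G_0=k$, given with a family of independent subspaces $G_{1,c}\subset G_1$. We call $G$ \emph{$p$-free} if the relations
\begin{equation}\label{rel}
u^p=0\quad(u\in G_+),\qquad (G_{1,c})^2=0
\end{equation}
hold and generate all relations among a minimal set of homogeneous generators.
\end{defi}

When \eqref{rel} holds, it is equivalent to ask that these relations generate the kernel of $\Sym(G_+/G_+^2)\to\bigoplus_dG_+^d/G_+^{d+1}$. So the property does not depend on the generators, and it passes to filtered colimits.

Let $\cF_r$ be the space of all functions $\Z_{>0}^r\to k$. It is the dual of $z_1\cdots z_r\,k[z_1,\dots,z_r]$, and hence a divisible $k[z_1,\dots,z_r]$-module on which $z_i$ shifts the $i$-th argument. Let $O_r$ be the ring of symmetric polynomials, and put
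\[
\Delta=z_1\cdots z_r\prod_{i\ne j}(z_i-z_j),\qquad h_c=\prod_i(z_i-c)\quad(c\in k).
\]

Suppose that $M$ is a commutative graded algebra, each $M_r$ is an $O_r$-module, and the products $M_a\otimes M_b\to M_{a+b}$ are linear over $O_{a+b}\subset O_a\otimes O_b$. Then $M_\Delta:=\bigoplus_rM_r[\Delta^{-1}]$ is again a graded algebra. Every $u\in M_\Delta$ of degree $r>0$ satisfies $u^p=0$. Indeed, $\Z/p$ acts freely on $\Spec O_r^{\otimes p}[\Delta^{-1}]$, so this ring has an element $g$ of trace $1$. Then $u^{\otimes p}$ is the sum of the $p$ cyclic permutations of $g\,u^{\otimes p}$, which all have the same product.

We apply this to the algebra
\[
\cA(U)=\bigoplus_r(\cF_r\otimes U^{\otimes r})_{\fS_r},
\]
where $U$ is a finite-dimensional vector space and the subscript denotes coinvariants. If $u_a$ is a basis of $U$, then $\cA(U)_r$ consists of all formal linear combinations of products of $r$ of the variables $u_{a,j}$, $j\ge1$. Thus $\cA(U)$ is the graded inverse limit of the standard graded polynomial rings in finitely many of these variables. Over a perfect field, such a limit is a polynomial ring on homogeneous generators \cite{ESS19}. Let $\cF_{1,c}\subset\cF_1$ consist of the functions killed by a power of $z-c$.

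\begin{lem}\label{pfree}
The algebra $\cA(U)_\Delta$ is $p$-free for the subspaces $\cF_{1,c}\otimes U$, $c\in k^\times$.
\end{lem}

\begin{proof}
The relations \eqref{rel} hold. Let $E=\cA_+/\cA_+^2$. Since $\cA$ is a polynomial ring, the localized powers of $\cA_+$ filter $\cA_\Delta$ with associated graded algebra $\Sym(E)_\Delta$. The filtration is finite in each degree. By lifting generators, it is enough to show that $\Sym(E)_\Delta$ is $p$-free.

For $r\ge2$ we have $E_r=((\cF_r/K_r)\otimes U^{\otimes r})_{\fS_r}$, where $K_r$ is spanned by the products of two functions of complementary nonempty sets of arguments. The operator $z_i-c$ is surjective on $\cF_r$ and on $K_r$, and its kernel lies in $K_r$. So every $h_c$ is invertible on $E_r$. The divisible module $E_1$ is the sum of its torsion and a $k(z)$-vector space. Thus $E=\bigoplus_{c\in k}(\cF_{1,c}\otimes U)\oplus E'$, with all $h_c$ invertible on $E'$. Inverting $\Delta$ kills the summand $c=0$ and the square of each of the other torsion summands. The factors of $\Delta$ that involve two different summands are already invertible. Hence
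\[
\Sym(E)_\Delta=\bigotimes_{c\in k^\times}\bigl(k\oplus(\cF_{1,c}\otimes U)\bigr)\otimes G,\qquad G:=\Sym(E')_\Delta,
\]
and we must show that $G$ is $p$-free for the empty family.

By passing to the colimit, we may assume that $E'$ is finitely generated over the Noetherian rings $O_r[h_c^{-1}\mid c\in k]$. Taking a prime filtration and lifting generators again, we may assume that $E'=\bigoplus_i\cO(Z_i)[h_c^{-1}\mid c\in k]$. Here the $Z_i\subset\Spec O_{r_i}$ are finitely many irreducible varieties, on which no $h_c$ vanishes identically.

Let $Z=\coprod Z_i$. The group $\fS_d$ acts freely on $Z^d\setminus\{\Delta=0\}$, so summation over $\fS_d$ identifies coinvariants with invariants. In this way $G$ becomes the sum over $d$ of the spaces of symmetric rational functions on $Z^d\setminus\{\Delta=0\}$ whose denominators are products of $\Delta$ and the $h_c$. The product of two functions is the sum over all ways of distributing the arguments between them.

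Let $\partial_\zeta$ substitute a point $\zeta\in Z_i$ for the last argument. For general $\zeta$ this is defined on any given finitely generated subalgebra. It takes values in $G$, because the new denominators are products of $h_c$'s. It is a derivation of negative degree. Moreover, if $u\in G_+$ is nonzero, then $\partial_\zeta u\ne0$ for general $\zeta$ in a suitable $Z_i$.

We conclude by the argument of \cite{ESS19}. Choose minimal homogeneous generators of $G$, and suppose that their monomials with exponents less than $p$ are linearly dependent. Take a relation in which the largest degree $d$ of a generator is minimal, and which involves as few generators of degree $d$ as possible. Let $y$ be one of these. Let $G'$ be generated by the others together with all generators of degree less than $d$. We get a homogeneous relation
\[
a_ny^n+\dots+a_0=0,\qquad a_i\in G',\quad a_n\ne0,\quad 0<n<p.
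\]
Choose such a relation with $n$ minimal, and then with $\deg a_n$ minimal. A general $\partial_\zeta$ sends $y$ and the $a_i$ into $G'$. If $\deg a_n>0$, applying one with $\partial_\zeta a_n\ne0$ contradicts minimality. So we may take $a_n=1$. As $y\notin G'$, some $\partial_\zeta$ does not kill $ny+a_{n-1}$. It produces a relation of degree $n-1$ in $y$ with nonzero leading coefficient, a contradiction.
\end{proof}

Next we pass to highly divisible arguments. Let $\bF_r$ be the colimit, under restriction, of the spaces of functions on $(N\Z_{>0})^r$, where $N$ is ordered by divisibility. Each of these spaces is identified with $\cF_r$ by rescaling. The formula $(F\Psi)(j)=\Psi(j/p)^p$ defines a semilinear bijection $F$ of $\bF_r$. The classes of the characters $N\Z\to k^\times$ form a group $\Gamma\subset\bF_1$. They are linearly independent and fixed by $F$, and they span a subring $k[\Gamma]$ of $\bF_1$ for the pointwise product. A surjection $\sigma\colon\{1,\dots,r\}\to\{1,\dots,s\}$ gives a map $\sigma^*\colon\bF_s\to\bF_r$ by adding the arguments along the fibers.

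Let $R$ be Artinian. Define $C(R)$ to be the vector space spanned by multilinear symbols $\Psi(f_1,\dots,f_r)$, with $r\ge0$, $\Psi\in\bF_r$ and $f_i\in\fm$, subject to
\begin{equation}\label{merge}
(\sigma^*\Psi)(f_1,\dots,f_r)=\Psi\Bigl(\prod_{\sigma(i)=1}f_i,\ \dots,\ \prod_{\sigma(i)=s}f_i\Bigr)
\end{equation}
for all surjections $\sigma$. We call $r$ the \emph{length} of the symbol. The tensor product of functions makes $C(R)$ a commutative algebra. Let $C^d(R)$ be the ideal spanned by the symbols of length at least $d$.

The symbol $\Psi(f_1,\dots,f_r)$ stands for the series $\sum_j\Psi(j)\,D_{j_1}f_1\cdots D_{j_r}f_r$. The algebra $B$ is generated by the $D_jf$, linear in $f\in\fm$, subject to the Leibniz rule, and \eqref{merge} expresses that rule. Since direct products are exact, we obtain
\begin{equation}\label{intrinsic}
C(R)/C^d(R)=\varinjlim\ \prod_j(B/\fM^d)_j,
\end{equation}
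with transition maps $\pi_N$. We also have
\begin{equation}\label{frob}
\Psi(f_1,\dots,f_r)^p=(F\Psi)(f_1^p,\dots,f_r^p).
\end{equation}
Indeed, $C$ is a functor on all augmented algebras, so it is enough to check this for a polynomial ring $\Sym U$. There $C$ is a colimit of the rings of series $\cA(U)$, and the formula follows from $D_{pj}(f^p)=(D_jf)^p$. Finally, \eqref{merge} shows that $f\mapsto\chi(f)$ defines a homomorphism $R\to C(R)$ for every $\chi\in\Gamma$.

\begin{lem}\label{grC}
Filter $C(R)$ by the spans of the symbols of length at most $r$. The associated graded algebra is $Q(\fm):=\varinjlim\cA(\fm)_\Delta$. It is $p$-free for the subspaces $\chi\otimes\fm$, $\chi\in\Gamma$.
\end{lem}

\begin{proof}
By divisibility, $\cF_r[\Delta^{-1}]$ is the quotient of $\cF_r$ by the functions killed by a power of $\Delta$. By duality, such a function is a sum of functions each killed by some $z_i^q$ or some $(z_i-z_j)^q=z_i^q-z_j^q$. Restriction to multiples of $N$ preserves both types. If $N$ is a proper multiple of $q$, the first type becomes zero, and the second depends on two of its arguments only through their sum. So $Q_r:=\varinjlim\cF_r[\Delta^{-1}]$ is defined, and it is the quotient of $\bF_r$ by the images of all $\sigma^*$ with $s<r$.

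The ring $k[z_1,\dots,z_r][\Delta^{-1}]$ has an element of trace $1$ under $\fS_r$. Hence $\cF_r[\Delta^{-1}]$ is a projective $k\fS_r$-module, and so is the filtered colimit $Q_r$. Choose equivariant splittings $Q_r\subset\bF_r$. We claim that
\[
\bF_r=\bigoplus_\sigma\sigma^*Q_s,
\]
with one surjection $\sigma$ for each partition of $\{1,\dots,r\}$, and that each $\sigma^*$ is injective on $Q_s$. The summands span by induction on $r$. Suppose that $\sum\sigma^*\Psi_\sigma=0$ with $\Psi_\sigma\in Q_s$, and represent this relation at a finite stage. Pick $\sigma$ with $\Psi_\sigma\ne0$ and $s$ maximal. The product of the $z_i-z_j$ with $\sigma(i)\ne\sigma(j)$ kills all the other terms. It follows that a power of $\Delta$ kills $\Psi_\sigma$, so its class in $Q_s$ is zero. This contradiction proves the claim.

By the claim, $C(R)=\bigoplus_s(Q_s\otimes\fm^{\otimes s})_{\fS_s}$, the map from left to right being given by \eqref{merge}. This identifies the associated graded algebra. Each element of $\cF_{1,c}$ with $c\ne0$ restricts to a multiple of a character, so the last assertion follows from Lemma~\ref{pfree}.
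\end{proof}

For an Artinian local algebra $A$ with residue field $k$, let $T_A=\fm_A/\fm_A^2$. Let $T_A[q]$ be the image in $T_A$ of $\{f\mid f^q=0\}$, and put $\gr_qT_A=T_A[q]/T_A[q/p]$. Set
\[
\cT=C^1(R)/C^2(R)=\bF_1\otimes T_R .
\]
We call a linear map $\ell\colon\cT\to T_A$ \emph{realizable} if it is induced by a homomorphism $\rho\colon C(R)\to A$ such that
\begin{equation}\label{cont}
\rho(C^2(R))\subset\fm_A^2,\qquad\rho(C^d(R))=0\ \text{ for }d\gg0.
\end{equation}
As $k$ is algebraically closed, $k[\Gamma]$ is a divisible, hence injective, module over the twisted polynomial ring $k[F]$. Fix an $F$-stable decomposition $\bF_1=k[\Gamma]\oplus\cF^\circ$.

\begin{prop}\label{realize}
The map $\ell$ is realizable if and only if
\begin{enumerate}
\item[(a)] for every $\chi\in\Gamma$, its restriction to $\chi\otimes T_R$ is induced by a homomorphism $R\to A$, and
\item[(b)] $\ell(\cF^\circ\otimes T_R[q])\subset T_A[q]$ for every $q$.
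\end{enumerate}
\end{prop}

\begin{proof}
Necessity follows from \eqref{merge} and \eqref{frob}. Assume (a) and (b). We first lift $\ell$ to a linear map $\lambda\colon\bF_1\otimes\fm\to\fm_A$ such that
\begin{equation}\label{lambda}
\lambda(Fb\otimes f^p)=\lambda(b\otimes f)^p,\qquad
\lambda(\bF_1\otimes\fm^2)\subset\fm_A^2,\qquad
\lambda|_{\chi\otimes\fm}\text{ is multiplicative}.
\end{equation}
On $k[\Gamma]\otimes\fm$ we use (a). A Jordan basis for the Frobenius of $\fm$ writes $\cF^\circ\otimes\fm$ as a direct sum of cyclic $k[F]$-modules with generators $b\otimes f$. If $q$ is minimal with $f^q=0$, we use (b) to send $b\otimes f$ to a lift of $\ell(b\otimes f)$ whose $q$-th power is zero. The resulting map lifts $\ell$, because $p$-th powers vanish in $T_R$ and $T_A$.

We show by induction on $\dim_kR$ that every $\lambda$ satisfying \eqref{lambda} extends to a homomorphism $\rho$ satisfying \eqref{cont}. The case $R=k$ is trivial. Let $R^p$ and $A^p$ be the subalgebras of $p$-th powers, and $\fm_1$ the maximal ideal of $R^p$. The restriction of $\lambda$ satisfies \eqref{lambda} for $R^p$ and $A^p$, so it extends to $\rho_1\colon C(R^p)\to A^p$.

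Choose a basis of $\fm$ containing bases of $\fm_1$ and of all the powers $\fm^d$. It defines a multigrading of $Q(\fm)$. Choose minimal generators of $Q(\fm)$ consisting of the $\chi(f)$ and of further symbols $y_i=\Psi(f_1,\dots,f_r)$, where all the entries are basis elements and $\Psi\in\cF^\circ$ if $r=1$. We regard these symbols as elements of $C(R)$. By Lemma~\ref{grC}, $C(R)$ is free over $R^{\otimes\Gamma}$, with basis the monomials in the $y_i$ with exponents less than $p$.

Call $y_i$ \emph{old} if all its entries lie in $\fm_1$, and \emph{new} otherwise. The old generators give a basis of $C(R^p)$ over $(R^p)^{\otimes\Gamma}$ in the same way. If $y_i$ has length $r$, then \eqref{frob} gives $y_i^p=c_i$ with $c_i\in C^r(R^p)$. Comparing bases, we find
\[
C(R)=\Bigl(R^{\otimes\Gamma}\otimes_{(R^p)^{\otimes\Gamma}}C(R^p)\Bigr)[\,y_i\text{ new}\,]\big/(y_i^p-c_i).
\]
The maps $\lambda$ and $\rho_1$ define $\rho$ on the ring in parentheses. If $y_i$ is new of length $1$, put $\rho(y_i)=\lambda(y_i)$. If it is new of length at least $2$, then $\rho_1(c_i)\in\fm_{A^p}^2$ is the $p$-th power of an element of $\fm_A^2$. Let $\rho(y_i)$ be such an element, chosen to be zero if $\rho_1(c_i)=0$. This defines a homomorphism extending $\lambda$.

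To check \eqref{cont}, define the \emph{order} of a symbol whose entries are basis elements as the sum of their $\fm$-adic orders. Such a symbol is a combination of monomials in the generators of the same multidegree, plus shorter symbols obtained by multiplying entries together. The latter expand into symbols of no smaller order. By induction on the length, $C^d(R)$ lies in the span of the monomials of order at least $d$. Now $\rho$ sends every generator into $\fm_A$, and those of order at least $2$ into $\fm_A^2$. Generators of large order have large length, and $\rho$ sends them to zero. Since $\fm_A$ is nilpotent, \eqref{cont} follows.
\end{proof}

\begin{thm}\label{charp}
Let $R$ and $R'$ be the completed local rings of two germs in characteristic $p$. If $B(R)\cong B(R')$ as graded algebras, then $R\cong R'$.
\end{thm}

\begin{proof}
For Frobenius powers we have $B(R/\fm^{[q]})=B(R)/\fM^{[q]}$. By Lemma~\ref{ML}, we may therefore assume that $R$ and $R'$ are Artinian. By \eqref{intrinsic}, the isomorphisms $\Phi_N$ identify $\cT$ with $\cT'$ as $\bF_1$-modules, and they preserve realizability. Write
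\[
R=R_0\otimes k[w_1,\dots,w_s]/(w_1^{q_1},\dots,w_s^{q_s}),
\]
where the $q_i>1$ are powers of $p$ and $R_0$ has no tensor factor $k[w]/(w^q)$ with $q>1$. Do the same for $R'$. We describe some subspaces of $\cT$ in terms of realizability alone.

First, $\cT[q]:=\bF_1\otimes T_R[q]$ is the intersection of the spaces $\ell^{-1}(T_A[q])$ over all realizable $\ell$. One inclusion is \eqref{frob}. For the other, take $A=R$ and $\ell=\epsilon\otimes\mathrm{id}$, where $\epsilon$ is any functional on $\bF_1$ with $\epsilon(\Gamma)\subset\{0,1\}$. Hence $\cT[q]=\cT'[q]$. Comparing ranks gives $\dim\gr_qT_R=\dim\gr_qT_{R'}$.

Second, for $q>1$, call a functional $\mu$ on $\cT$ \emph{$q$-integrable} if, for every realizable $\ell\colon\cT\to T_A$, the map $\ell+\mu y$ is realizable in $A[y]/(y^q)$. We claim that the common kernel in $\cT[q]$ of these functionals is
\begin{equation}\label{kernel}
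\cT[q/p]+k[\Gamma]\otimes T_{R_0}[q].
\end{equation}
By Proposition~\ref{realize}, every functional vanishing on $\cT[q/p]+k[\Gamma]\otimes T_R$ is $q$-integrable. So is the coefficient of $\chi\otimes w_i$ when $q_i=q$, since we can add $y$ to the image of $w_i$. Thus the common kernel is contained in \eqref{kernel}.

Conversely, let $\mu$ be $q$-integrable. Taking $A=k$ shows that $\mu$ kills $\cT[q/p]$. Suppose that $\mu(\chi\otimes f)\ne0$ for some $f\in R_0$ with $f^q=0$. Let $\ell_0\colon\cT\to T_{R_0}$ be the realizable map which is the projection on each $\chi\otimes T_R$ and zero on $\cF^\circ\otimes T_R$. From $\ell_0+\mu y$ we obtain a homomorphism
\[
R_0\to R_0[y]/(y^q)\to(R_0/f)[y]/(y^q)
\]
that is bijective on cotangent spaces. It is therefore surjective. It is an isomorphism because $\dim R_0\le q\dim R_0/f$. This contradicts the choice of $R_0$ and proves the claim.

Dividing \eqref{kernel} by $\cT[q/p]$, we get isomorphisms of $k[\Gamma]$-modules
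\[
k[\Gamma]\otimes\gr_qT_{R_0'}\cong k[\Gamma]\otimes\gr_qT_{R_0}.
\]
The map $\ell_0$ is also realizable for $R'$, so its restriction to $1\otimes T_{R_0'}$ is induced by a homomorphism $R_0'\to R_0$. On $\gr_q$, this restriction is the reduction of the above isomorphism modulo the augmentation ideal of $k[\Gamma]$. Hence $R_0'\to R_0$ is surjective. By symmetry the two algebras have the same dimension, so $R_0'\cong R_0$. Finally, the number of $i$ with $q_i=q$ is $\dim\gr_qT_R-\dim\gr_qT_{R_0}$, which is the same for $R'$.
\end{proof}

\section{Graded isomorphisms in characteristic zero}

In this section and the next, $k$ has characteristic zero. We first normalize the linear part of a graded isomorphism, and then correct its higher terms by changes of coordinates in $S$.

Let $V=k^e$, and write $Vt^j$ for the dual of $(\fM/\fM^2)_j$. The \emph{linear part} of an automorphism, of a derivation preserving $\fM$, or of an endomorphism of the module of differentials is the transpose of the map it induces on $\fM/\fM^2$. In degree zero it is a sequence of endomorphisms of $V$. For $m\le\infty$, the module $\Omega^{(m)}=\Omega_{B^{(m)}/k}$ has generators $dx_{a,j}$ and relations
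\[
d(D_jf)=\sum_{a}\sum_{i=1}^jD_{j-i}(\partial_af)\,dx_{a,i}\qquad(f\in I,\ j\le m).
\]
So it has an endomorphism $\tau$ with $\tau(dx_{a,j})=dx_{a,j-1}$, where $dx_{a,0}=0$. The linear part of $\tau$ is multiplication by $t$. Let $\Lambda^{(m)}$ be the space of linear parts of the endomorphisms of $\Omega^{(m)}$ of degree zero.

\begin{lem}\label{shift}
Let $m\le\infty$.
\begin{enumerate}
\item[(a)] If an endomorphism of $\Omega^{(m)}$ of degree $-1$ has linear part $vt^j\mapsto\kappa_j(v)t^{j+1}$, then $(\kappa_j)\in\Lambda^{(m-1)}$.
\item[(b)] If $(\lambda_j)\in\Lambda^{(m)}$, then $(\lambda_j)_{j<m}$ and $(\lambda_{j+1})_{j<m}$ lie in $\Lambda^{(m-1)}$. Moreover, $(j\lambda_j)$ is the linear part of a derivation of $B^{(m)}$ of degree zero.
\item[(c)] If $(\xi_j)$ is the linear part of such a derivation, then $(\xi_{j+1}-\xi_j)\in\Lambda^{(m-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
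The module $\Omega^{(m-1)}$ is presented in degrees less than $m$, where it agrees with $\Omega^{(m)}$. So every map $\Omega^{(m-1)}\to\Omega^{(m)}$ of degree zero comes from an endomorphism of $\Omega^{(m-1)}$. This gives the first assertion of (b). An endomorphism of degree $-1$ factors through $\Omega^{(m)}/(dx_{1,1},\dots,dx_{e,1})$, which is $\Omega^{(m-1)}\otimes B^{(m)}$ with degrees shifted by one. This gives (a). For the rest of (b), compose the given endomorphism with $\tau$ and with the Euler derivation. For (c), apply (a) to the commutator of $\tau$ with the Lie derivative.
\end{proof}

\begin{prop}\label{linear}
If $B\cong B'$ as graded algebras, then there is a graded isomorphism whose linear part is a constant sequence.
\end{prop}

\begin{proof}
Let $W=\End(V)$ and $\Lambda=\Lambda^{(\infty)}$. By Lemma~\ref{shift}, $\Lambda$ is stable under the shift and under $T\lambda=((j+1)\lambda_{j+1}-j\lambda_j)_j$. We claim that $T\Lambda$ and $\Lambda$ have the same image $\Lambda_m$ in $W^m$, for every $m$.

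Pair $W^*[z]$ with sequences by $\langle\phi z^{j-1},\lambda\rangle=\phi(\lambda_j)$. The transpose of the shift is multiplication by $z$, and $T^*\psi=(h\psi)'$ with $h=z^2-z$. So $K=\Lambda^\perp$ is a $k[z]$-submodule stable under $h\,d/dz$. We must show that $T^*$ is injective on $W^*[z]/K$.

Let $W_0\subset W^*$ be spanned by the coefficients of the elements of $K$. For $\psi\in K$ we have $h^i\psi^{(i)}\in K$ for all $i$. By Taylor's formula, $h^NW_0[z]\subset K\subset W_0[z]$ for some $N$. Clearly $T^*$ is injective on $(W^*/W_0)[z]$. On $h^iW_0[z]/h^{i+1}W_0[z]$ it is multiplication by the unit $(i+1)h'$. So it is bijective on the finite-dimensional space $W_0[z]/K$, and the claim follows.

By Lemma~\ref{shift}(a), $\Lambda_m$ is the space of truncated linear parts of the endomorphisms of $\Omega^{(\infty)}$ of degree $-1$. The graded automorphisms of $B$ act on it by conjugation. By Lemma~\ref{ML} they act through an algebraic group, whose Lie algebra contains the images of the derivations of degree zero. By the claim and Lemma~\ref{shift}(b), the orbit of $\tau$ is open. The same holds for $\tau'$, transported to $B$ by the given isomorphism. Two open orbits in a vector space coincide.

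So for every $m$ there is a graded isomorphism whose linear part commutes with $t$ up to degree $m$, which means that it is constant in that range. The graded isomorphisms $B/B_{>m}\to B'/B'_{>m}$ with constant linear part form a torsor under an algebraic group, and we conclude by Lemma~\ref{ML}.
\end{proof}

The higher terms will be controlled by the ideals
\[
I_{[n]}=S\quad(n\le0),\qquad I_{[n+1]}=I+\{f\in\fn\mid\partial_af\in I_{[n]}\text{ for all }a\}\quad(n\ge0).
\]
By induction and the Leibniz rule, they decrease, $I_{[1]}=\fn$, and $I_{[a]}I_{[b]}\subset I_{[a+b]}$. Their formation commutes with automorphisms of $S$. From the identity $jD_jf=\sum_{a,i}i\,x_{a,i}D_{j-i}(\partial_af)$ we get, by induction,
\begin{equation}\label{Dj}
D_j(I_{[n]})\subset I_\infty+\fM^n,\qquad
D_jf\in\fM(I_\infty+\fM^n)\ \text{ if $f\in\fn$ and all $\partial_af\in I_{[n]}$}.
\end{equation}
We make $\widehat P=\prod_jP_j$ an $S$-algebra through $\iota(f)=\sum_jD_jf$.

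\begin{prop}\label{retract}
For every $n$ there is an $S$-linear map $\rho\colon\widehat P\to S/I_{[n+1]}$ with $\rho(1)=1$, which depends on only finitely many factors $P_j$, kills $I_\infty$, and sends $\fM^d$ into $I_{[d]}/I_{[n+1]}$ for $d\le n+1$.
\end{prop}

The proof needs two lemmas. Let $H$ be the algebra of formal sums of words in the letters $x_1,\dots,x_e$, with the shuffle product. Let $H^n$ be the ideal of sums of words of length at least $n$. The operator $\partial_a$, which deletes a final letter $x_a$ and kills all other words, is a derivation. It extends $\partial_a$ on the subalgebra $S\subset H$.

Let $\int u\,dv$ be the unique element of $H^1$ whose derivatives are the $u\,\partial_av$. Thus $\int u\,dx_a$ is obtained by appending $x_a$ to $u$. For $f_i\in\fn$, define $[\ ]=1$ and $[f_1|\cdots|f_r]=\int[f_1|\cdots|f_{r-1}]\,df_r$. Differentiation and induction on $r$ give
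\begin{equation}\label{insert}
f\cdot[f_1|\cdots|f_r]=\sum_{i=0}^r[f_1|\cdots|f_i|f|f_{i+1}|\cdots|f_r]\qquad(f\in\fn).
\end{equation}
Let $M_n$ be the quotient of $H$ by the smallest ideal that contains $I$ and $H^n$ and is stable under appending letters. Then $M_n=M_{n+1}/H^nM_{n+1}$, and $I_{[n]}M_n=0$ by induction. Integration by parts shows that $[f_1|\cdots|f_r]$ vanishes in $M_n$ if some $f_i$ lies in $I$.

\begin{lem}\label{words}
There is a set of words $\mathcal W$, containing the empty word, such that for every $n$
\[
M_n=\bigoplus_{w\in\mathcal W}(S/I_{[n-|w|]})\,w .
\]
\end{lem}

\begin{proof}
Inductively, choose the words of length $n$ in $\mathcal W$ to form a basis of $H^nM_{n+1}$ modulo $\sum_{w\in\mathcal W,\,|w|<n}I_{[n-|w|]}w$. The map from the direct sum to $M_n$ is then well defined and surjective. Suppose that it is injective up to $n$, and let $\sum_{|w|\le n}r_ww=0$ in $M_{n+1}$. By induction $r_w\in I_{[n-|w|]}$. By the choice of $\mathcal W$, we also have $r_w\in\fn$ when $|w|=n$. We must show that $r_w\in I_{[n+1-|w|]}$ for all $w$.

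Let $\Omega$ be the quotient of $\bigoplus_aR\,dx_a$ by the submodule generated by $dI$. The formula $\nabla u=\sum_a\partial_au\otimes dx_a$ defines a derivation $M_{n+1}\to M_n\otimes_S\Omega$. Indeed, the elements of the ideal defining $M_{n+1}$ that are killed by $\nabla$ form an ideal with the same three defining properties.

Write $\nabla w=\sum_vv\otimes\omega_{wv}$ with $v\in\mathcal W$. Since $\partial_aw$ vanishes in $M_{|w|-1}$, we can take $\omega_{wv}\in I_{[|w|-1-|v|]}\Omega$. Applying $\nabla$ to the relation gives
\[
dr_v+\sum_wr_w\omega_{wv}\in I_{[n-|v|]}\Omega\qquad(|v|<n).
\]
We use descending induction on $|v|$. The terms with $|w|>|v|$ lie in $I_{[n-|v|]}\Omega$ by this induction. Those with $|w|\le|v|$ do so because $r_w\in I_{[n-|w|]}$. Hence there are $g_i\in I$ and $h_i\in S$ such that $dr_v-\sum h_i\,dg_i$ has coefficients in $I_{[n-|v|]}$. All partial derivatives of $r_v-\sum h_ig_i$ then lie in $I_{[n-|v|]}$, so $r_v\in I_{[n+1-|v|]}$.
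\end{proof}

\begin{lem}\label{weights}
Given $n$ and $N$, there are polynomials $W_r(z_1,\dots,z_r)$, for $0\le r\le n$, such that $W_0=1$, every $z_i^N$ divides $W_r$, and
\[
W_r\equiv W_{r-1}(z_1,\dots,\widehat{z_i},\dots,z_r)\pmod{(z_i-z_j)^N}\qquad(1\le i<j\le r+1),
\]
where $z_{r+1}$ stands for $1$.
\end{lem}

\begin{proof}
We use the following fact about ideals $\fa_1,\dots,\fa_s$ of a Noetherian ring. Given $N$, there is $N'\ge N$ such that, whenever $f_i\equiv f_j$ modulo $(\fa_i+\fa_j)^{N'}$ for all $i,j$, some $f$ satisfies $f\equiv f_i$ modulo $\fa_i^N$ for all $i$. To see this, solve the first $s-1$ congruences to a large order $M$, by induction. The Artin--Rees lemma gives
\[
f-f_s\in\bigcap_{i<s}(\fa_i+\fa_s)^M\subset\prod_{i<s}(\fa_i+\fa_s)^{2N}\subset\prod_{i<s}\fa_i^N+\fa_s^N,
\]
and so $f$ can be corrected.

Apply this to the hyperplanes appearing in the conditions on $W_n$. By induction on $n$, choose $W_0,\dots,W_{n-1}$ for the exponent $N'$. We check that the prescribed polynomials agree to order $N'$ along the intersection of any two hyperplanes.

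Consider $z_i=z_j$ and $z_{i'}=z_{j'}$. If $i=i'$, the prescriptions are equal. Otherwise, on the intersection each of $z_i$ and $z_{i'}$ equals a later variable different from both. So both prescriptions are congruent to $W_{n-2}$ with $z_i$ and $z_{i'}$ omitted. Next consider $z_i=z_j$ and $z_{i'}=0$. Either the intersection is empty, or a variable other than $z_i$ vanishes on it, and then both prescriptions are congruent to zero. On two coordinate hyperplanes both prescriptions are zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{retract}]
Take the $W_r$ for $N=1$, and put $W_r=0$ for $r>n$. For $f_i\in\fn$, set
\[
\langle f_1,z_1;\dots;f_r,z_r\rangle=\sum_{\sigma\in\fS_r}W_r(z_{\sigma(1)},\dots,z_{\sigma(r)})\,[f_{\sigma(1)}|\cdots|f_{\sigma(r)}]\ \in M_{n+1}[z_1,\dots,z_r].
\]
We have
\[
\langle f_1,1;\dots\rangle=f_1\langle\dots\rangle,\qquad
\langle f_1,z;f_2,z;\dots\rangle=\langle f_1f_2,z;\dots\rangle .
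\]
For $r>n$ all four expressions vanish. For $r\le n$, the first identity is \eqref{insert}. In the second, $W_r$ forgets the earlier of the first two entries. By \eqref{insert}, summing over the positions of that entry produces $\int uf_1\,df_2$ or $\int uf_2\,df_1$ at the position of the later one, where $u$ is the iterated integral of the other preceding entries. These two terms add up to $\int u\,d(f_1f_2)$.

Define a linear map $\rho_0\colon P\to M_{n+1}$ by comparing coefficients in
\[
\rho_0\bigl(f_1(x(z_1))\cdots f_r(x(z_r))\bigr)=\langle f_1,z_1;\dots;f_r,z_r\rangle
\]
when the $f_i$ are variables. This is consistent because the right side is symmetric in the pairs $(f_i,z_i)$ and divisible by $z_1\cdots z_r$. By the second identity the formula holds for monomials $f_i$, and hence for all $f_i\in\fn$. So $\rho_0$ kills $I_\infty$ and sends $\fM^d$ into $H^dM_{n+1}$. It kills $P_j$ for large $j$, and so it extends to $\widehat P$. It is $S$-linear by the first identity. Let $\rho$ be its composite with the coefficient of the empty word in Lemma~\ref{words}.
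\end{proof}

\begin{thm}\label{charzero}
If $B\cong B'$ as graded algebras, then $R/(0)^{\njc}\cong R'/(0)^{\njc}$ for every $n$.
\end{thm}

\begin{proof}
By Proposition~\ref{linear}, after a linear change of coordinates there is a graded automorphism $\Phi$ of $P$ which is the identity on $\fM/\fM^2$ and satisfies $\Phi(I'_\infty)=I_\infty$. Such a $\Phi$ continues to exist if we move $I'$ by an automorphism of $S$ that is the identity on $\fn/\fn^2$. We show by induction on $n$ that such a move makes $I_{[n]}=I'_{[n]}$. This suffices, since $I$ and $I_{[n+1]}$ have the same $n$-jet closure by \eqref{Dj}.

The case $n=1$ is trivial. Suppose that $I_{[n]}=I'_{[n]}=:L$, and put
\[
J=I_{[n+1]},\qquad\cJ=I_\infty+\fM^{n+1},\qquad\cL=L_\infty+\fM^n .
\]
By \eqref{Dj}, $\cL=I_\infty+\fM^n=I'_\infty+\fM^n$. Thus $\Phi(\cL)=\cL$ and $\fM\cL\subset\cJ$. For $1\le d\le n$, let
\[
L_d=\{f\in L\mid D_jf\in\fM^d+\fM\cL\text{ for all }j\},\qquad
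\cQ_d=\sum_jD_j(L_d)+\fM^n+\fM\cL .
\]
Then $L_1=L$, $L=I'+L_n$ by \eqref{Dj}, and $(\Phi-1)\cQ_n\subset\fM\cL$. We arrange that $I'\cap L_d\subset J$ by descending induction on $d$, using moves that preserve $L$. Let $\rho$ be as in Proposition~\ref{retract}; it kills $\cJ$.

If $f\in I'\cap L_n$, then $D_jf\equiv\Phi(D_jf)\equiv0$ modulo $\cJ$ for all $j$. Applying $\rho$ to $\iota(f)$ gives $f\in J$.

Now let $d<n$ and assume that $I'\cap L_{d+1}\subset J$. The spaces
\[
\{h\in L\mid D_jh\in\fM^{d+1}+\fM\cL\}
\]
contain $\fn^n$, and the maps $\pi_i$ show that they decrease as $j$ becomes more divisible. So one of them, say for $j=N$, equals $L_{d+1}$. For $f\in L_d$, the element $(\Phi-1)D_{Nj}f$ lies in $\cL\cap(\fM^{d+1}+\fM\cL)$. It is therefore congruent modulo $\cQ_n$ to $D_{Nj}h$ for some $h\in L$, and necessarily $h\in L_{d+1}$. Applying $\pi_N$ and replacing $\Phi$ by $\Phi_N$, we obtain the first of the inclusions
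\[
(\Phi-1)\cQ_d\subset\cQ_{d+1},\qquad(\Phi-1)\cQ_{d+1}\subset\cJ .
\]
The second holds because $L_{d+1}=(I'\cap L_{d+1})+L_n$, and for $f\in I'\cap L_{d+1}$ both $D_jf$ and $\Phi(D_jf)$ lie in $\cJ$.

It follows that the derivation $\xi=\log\Phi$ agrees with $\Phi-1$ on $\cQ_d$ modulo $\cJ$. Choose $\eta_a\in\fn^2$ lifting $\rho(\xi(\iota x_a))$, and let $\eta=\sum\eta_a\partial_a$. Since $\rho$ is $S$-linear, the chain rule gives $\eta f\equiv\rho(\xi(\iota f))$ modulo $J$ for all $f\in S$. Hence
\[
\eta L\subset L,\qquad\eta L_{d+1}\subset J,\qquad f+\eta f\in J\quad(f\in I'\cap L_d).
\]
The derivation of $P$ given by $D_jf\mapsto D_j(\eta f)$ preserves $\cL$ and raises $\fM$-adic orders, so $\eta L_d\subset L_{d+1}$. Therefore $\exp\eta$ preserves $L$ and $L_d$, and it sends $I'\cap L_d$ into $J$. Replacing $I'$ by $(\exp\eta)I'$ completes the step.

For $d=1$ we get $I'\subset J$, and hence $I'_{[n+1]}\subset I_{[n+1]}$. The same argument with $I$ and $I'$ exchanged shows that these two ideals have the same colength. So they are equal.
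\end{proof}

\section{Isomorphisms of a single local jet scheme}

We now show that in characteristic zero much of the grading of $B^{(m)}$ is determined by its structure as an algebra.

Let $C$ be a finitely generated graded algebra with $C_0=k$. Let $U$ be the tangent space at the vertex $V(C_+)$, let $U^0\subset U$ be the space of values of the derivations of $C$, and put $\overline U=U/U^0$. There is a graded decomposition
\begin{equation}\label{split}
C\cong C^\flat[Y_1,\dots,Y_d]
\end{equation}
in which the $\partial/\partial Y_i$ span $U^0$. It can be chosen to respect a second commuting grading as well. Indeed, take homogeneous derivations $\delta_i$ whose values form a basis of $U^0$, and homogeneous elements $y_i\in C_+$ dual to these values. Put $C^\flat=C/(y_1,\dots,y_d)$. The homomorphism $C\to C^\flat[Y]$ induced by $\exp(\sum Y_i\delta_i)$ is bijective on cotangent spaces, and hence surjective. The Hilbert series of $C$ is termwise at most that of $C^\flat[Y]$, so it is an isomorphism.

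\begin{lem}\label{commute}
Every other nonnegative grading of $C$ with degree zero part $k$ is isomorphic to one that commutes with the given grading and has the same vertex.
\end{lem}

\begin{proof}
Consider the dimension of the space of values of derivations at a closed point. It is $d$ over the vertex of $C^\flat$. It is larger elsewhere, because of the Euler derivation of $C^\flat$. So the vertices of both gradings lie in the locus where this dimension is minimal, and a translation of the $Y_i$ makes them equal.

By Lemma~\ref{ML}, the automorphism group of the completion $\widehat C$ is the limit of a system of algebraic groups with surjective transition maps and unipotent kernels. Each of the two actions of $\mathbb G_m$ lies in a compatible system of maximal tori, chosen successively in preimages. The two systems are conjugate, by Lemma~\ref{ML} applied to the sets of conjugating elements. So we may assume that the actions commute. Then the second action preserves each $C_j$, and $C$ is generated by common eigenvectors. Hence $C$ is the sum of the weight spaces in $\widehat C$ for either action.
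\end{proof}

\begin{lem}\label{blocks}
The algebra $\cE\subset\End(\overline U)$ of maps induced by endomorphisms of $\Omega_C$ is a product of local algebras. In particular, its nilpotent elements form an ideal and its semisimple elements are central.
\end{lem}

\begin{proof}
The algebra $\cE$ is graded. We first show that its idempotents of degree zero are central. Such an idempotent comes from an endomorphism $\lambda$ of $\Omega_C$ of degree zero whose linear part $\epsilon\in\End(U)$ is idempotent. Let $E$ be the Euler derivation, let $E'$ be the semisimple part of the derivation $E\circ\lambda$, and put $E''=E-E'$. The linear part of $E'$ is $\epsilon$ times that of $E$. So $(E',E'')$ is a bigrading, and there is a minimal presentation $C=k[u,v]/\fa$ in which the variables $u$ have bidegrees $(j,0)$ and the variables $v$ have bidegrees $(0,j)$.

Replace $\lambda$ by its component of bidegree zero, and lift it to $\Omega=\Omega_{k[u,v]}$. Let $f_1,\dots,f_s$ give a basis of $\fa/(u,v)\fa$ in a bidegree $(a,b)$ where this space is nonzero. There is a scalar matrix $\mu$ with $\lambda(df_i)\equiv\sum_j\mu_{ij}df_j$ modulo $\fa\Omega+(u,v)d\fa$. Contracting with $E'$ and $E''$ shows that the derivations $E'\circ\lambda-E'$ and $E''\circ\lambda$ act on this basis by $a(\mu-1)$ and $b\mu$. Both have degree zero and zero linear part, so they act nilpotently. Hence $ab=0$.

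Thus $C=C'\otimes C''$, compatibly with $U=\epsilon U\oplus(1-\epsilon)U$. Let $\kappa$ be any endomorphism of $\Omega_C$, and let $w\in(1-\epsilon)U$. The composite
\[
C'\xrightarrow{\ d\ }\Omega_C\xrightarrow{\ \kappa\ }\Omega_C\xrightarrow{1\otimes w}C'
\]
is a derivation with value $\epsilon\kappa(w)$. So $\epsilon\kappa(1-\epsilon)=0$ on $\overline U$, and by symmetry $\epsilon$ is central in $\cE$.

It follows that $\cE$ is a product of graded algebras whose parts of degree zero are local. In such a factor the homogeneous nonunits are nilpotent, and they span an ideal of codimension one. All elements of this ideal have trace zero, so they are nilpotent.
\end{proof}

\begin{prop}\label{single}
If $X_m^o\cong Y_m^o$ for some $m\ge1$, then $e=e'$, and $B^{(l)}\cong B'^{(l)}$ as graded algebras for $l=\lfloor m/(4e+2)\rfloor$.
\end{prop}

\begin{proof}
By Lemma~\ref{commute} we may regard $C=B^{(m)}$ as bigraded, with the second grading coming from $Y$. Then $em=\dim U=e'm$. The weights of $\overline U$ are pairs of positive integers. A \emph{string of the first kind} is a sequence of points $(i,\alpha+(i-1)\gamma)$ with $i=1,\dots,s$. Exchanging the coordinates defines \emph{strings of the second kind}.

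\smallskip\noindent\emph{Step 1. The weights of $\overline U$, counted with multiplicity, form a union of at most $e$ strings of the first kind.}
Let $N_r\subset V$ be the space of constant terms of the series $w(t)=\sum_{j\ge0}w_jt^j$, with $w_j\in(B_j)^e$, such that
\[
\sum_a(\partial_af)(x(t))\,w_a(t)\equiv0\pmod{t^{r+1}}\qquad(f\in I).
\]
Then $V=N_0\supset N_1\supset\cdots$. The derivations of $B^{(m)}$ of degree $-i$ are the maps $x(t)\mapsto t^iw(t)$, with $w$ as above for $r=m-i$. Hence $\overline U=\bigoplus_i(V/N_{m-i})t^i$.

Let $(\xi_i)$ be the linear part of the Euler derivation of the second grading, and put $\lambda_i=\xi_{i+1}-\xi_i$. Fix $1\le r<m$, and let $\cE_r\subset\End(V/N_r)$ be the algebra induced by the first terms of the elements of $\Lambda^{(r+1)}$. It is a product of local algebras, by Lemma~\ref{blocks} for $B^{(r+1)}$. By Lemma~\ref{shift} it contains the maps induced by the $\lambda_i$ with $i<m-r$.

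For $i+1<m-r$, the sequence $(\lambda_i,\dots,\lambda_{i+r+1})$ lies in $\Lambda^{(r+2)}$. By Lemma~\ref{blocks} for $B^{(r+2)}$, its semisimple part commutes with $t\colon V/N_{r+1}\to V/N_r$. So $\lambda_i$ and $\lambda_{i+1}$ have the same semisimple part on $V/N_r$. Therefore, on this space,
\[
\xi_i\equiv\xi_1+(i-1)\lambda_1\pmod{\operatorname{rad}\cE_r}\qquad(1\le i\le m-r).
\]
Taking Lie derivatives shows that $[\xi_1,\cE_r]\subset\cE_r$, so the Lie algebra $k\xi_1+\cE_r$ is solvable. It preserves $N_{r-1}/N_r$, and we triangularize it there. Each diagonal position gives a string of length $m-r$. Letting $r$ vary proves the assertion. By symmetry, the weights also form a union of at most $e$ strings of the second kind.

\smallskip\noindent\emph{Step 2. Every weight $(i,j)$ of $\overline U$ with $i\ne j$ has $i,j\le4e+1$.}
Take a string of the first kind of length greater than $4e+1$. It shares two points with a string of the second kind, with parameters $\alpha',\gamma'$. Then $\gamma\gamma'=1$, so $\gamma=\gamma'=\pm1$. If the sign is positive, then $j-i=\alpha-1\ge0$ and $i-j=\alpha'-1\ge0$, so the string is diagonal.

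Suppose that the sign is negative. Each of the at most $2e$ strings meets our string in an interval, so it separates at most two pairs of consecutive points. Hence there are consecutive points $(i,j)$ and $(i+1,j-1)$ that lie on exactly the same strings. The component of $\tau$ from $\overline U_{i,j}$ to $\overline U_{i+1,j-1}$ is the projection $V/N_{m-i}\to V/N_{m-i-1}$, composed with eigenprojectors of $\xi_i$ and $\xi_{i+1}$. This composite is triangular, with a diagonal entry $1$ for each string of the first kind through both points. So the component is bijective. The same holds for the component of $\tau'$ in the opposite direction.

These two maps are restrictions of elements of $\cE$ of bidegrees $(1,-1)$ and $(-1,1)$. Both elements are nilpotent and their product is not, which contradicts Lemma~\ref{blocks}. This proves the bound on $i$, and the bound on $j$ is symmetric.

\smallskip\noindent\emph{Step 3.}
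Let $N=4e+2$, and use a bigraded decomposition \eqref{split}. Each generator of $C^\flat$ has either two equal degrees, or two degrees less than $N$. So $C^\flat\langle N\rangle$ is the same graded algebra for both gradings. Hence $B^{(l)}$ and $B'^{(l)}$ are polynomial rings over this algebra. Both have $e$ minimal generators in each of the degrees $1,\dots,l$, so the degrees of the added variables agree.
\end{proof}

\section{The local isomorphism problem revisited}

We can now solve Problem~\ref{prob}.

\begin{thm}\label{main}
Let $(X,o)$ and $(Y,o)$ be Noetherian germs at rational points over an algebraically closed field $k$, with completed local rings $R$ and $R'$.
\begin{enumerate}
\item[(a)] If $\operatorname{char}k>0$, the jet towers are isomorphic if and only if $R\cong R'$.
\item[(b)] If $\operatorname{char}k=0$, the jet towers are isomorphic if and only if $R/(0)^\ac\cong R'/(0)^\ac$.
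\end{enumerate}
\end{thm}

\begin{proof}
The rings $R$ and $R/(0)^\ac$ have the same jet tower by the definition of arc closure, so the conditions are sufficient. Conversely, Proposition~\ref{tower} gives a graded isomorphism $B\cong B'$. Then (a) follows from Theorem~\ref{charp}, and (b) follows from Theorem~\ref{charzero} and Lemma~\ref{chev}.
\end{proof}

\begin{thm}\label{uniform}
For all $e$ and $n$ there is an integer $m_0$ with the following property. Let $k$ be algebraically closed of characteristic zero, and let $(X,o)$ have embedding dimension $e$. If $X_m^o\cong Y_m^o$ for one integer $m\ge m_0$, then
\[
R/(0)^{\njc}\cong R'/(0)^{\njc}.
\]
In particular, $R/(0)^\ac\cong R'/(0)^\ac$ as soon as $X_m^o\cong Y_m^o$ for infinitely many $m$.
\end{thm}

\begin{proof}
Suppose that there is a sequence of counterexamples $I_i,I_i'\subset k_i[[x_1,\dots,x_e]]$ with $m_i\to\infty$. Let $K$ be a nonprincipal ultraproduct of the $k_i$. It is algebraically closed of characteristic zero. For each $d$, the ultraproduct of the spaces $(I_i+\fn^d)/\fn^d$ is an ideal of $K[[x]]/\fn^d$. These ideals map onto one another, so they are the images of one ideal $I\subset K[[x]]$. Define $I'$ in the same way.

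The space $B_j$ depends only on $I+\fn^{j+1}$, and it is the ultraproduct of the corresponding spaces for the $I_i$. So the graded isomorphisms of Proposition~\ref{single} give a graded isomorphism $B\cong B'$ over $K$. By Theorem~\ref{charzero}, the quotients by the $n$-jet closures are isomorphic over $K$. These quotients are the images of $K[[x]]/\fn^{n+1}$ in $B/B_{>n}$ and $B'/B'_{>n}$. They are therefore the ultraproducts of the corresponding algebras over the $k_i$, whose dimensions are bounded. Hence those algebras are isomorphic for some $i$, a contradiction. The last assertion follows from Lemma~\ref{chev}.
\end{proof}

For the three classes of germs treated in \cite{dFEI18}, we obtain the following.

\begin{cor}\label{classes}
Assume that each of $R$ and $R'$ is reduced, or a hypersurface ring, or the completion of a positively graded algebra. If the jet towers are isomorphic, then $R\cong R'$. In characteristic zero it is enough that $X_m^o\cong Y_m^o$ for infinitely many $m$.
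\end{cor}

\begin{proof}
We need only check that $I^\ac=I$ in characteristic zero, and the arguments of \cite{dFEI18} apply to complete rings. In the first two cases $I$ is integrally closed. If $f\notin I$, the valuative criterion gives a local $k$-homomorphism $S\to K[[t]]$, for some field $K$, under which $j=\ord f<\ord I$. Its truncation is a local $j$-jet of $X$ on which $f$ is nonzero. In the graded case, with $\deg x_a=d_a$, the arc $R\to R[[t]]$ given by $x_a\mapsto x_at^{d_a}$ is injective.
\end{proof}

\begin{cor}
Let $(X,o)$ be an isolated hypersurface singularity in characteristic zero. There is an integer $m_0$ such that every hypersurface germ $(Y,o)$ with $Y_m^o\cong X_m^o$ for one $m\ge m_0$ is formally isomorphic to $(X,o)$.
\end{cor}

\begin{proof}
Let $I=(f)$ and $\nu=\ord f$. By finite determinacy there is $d\ge\nu$ such that $S/(g)\cong R$ whenever $g\equiv uf$ modulo $\fn^{d+1}$ for a unit $u$. As $(f)^\ac=(f)$, Chevalley's lemma gives $n\ge\nu$ with $(f)^{\njc}\subset(f)+\fn^{d+1}$. Take $m_0$ from Theorem~\ref{uniform}. In suitable coordinates, $Y$ has an equation $g$ with $(g)^{\njc}=(f)^{\njc}$. So $g\equiv uf$ modulo $\fn^{d+1}$ for some $u$. If $u$ were not a unit, then $(g)_\infty$ would be zero in degree $\nu$, whereas it contains $D_\nu f\ne0$.
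\end{proof}

The arc closure cannot be omitted in characteristic zero. This is seen from any function that does not lie in its Jacobian ideal, such as the functions that are not quasi-homogeneous in the sense of \cite{Sai71}.

\begin{eg}\label{eg}
Let $\operatorname{char}k=0$, $f=x^5+y^5+x^3y^3$, and $I=(\partial_xf,\partial_yf)$. By \eqref{Dj}, $f\in I^\ac$. On the other hand, $5f\equiv-x^3y^3$ modulo $I$. The associated graded ring of $S/I$ is $k[x,y]/(x^4,y^4)$, so $f\notin I$. Thus $S/I$ and $S/(I,f)$ have the same jet tower and different lengths.

This contradicts the main statement of \cite{Mal20} in characteristic zero. The difficulty lies in Lemma~4.3 of its arXiv version, where the universal property of arcs is applied to a target that need not be a power series ring. In positive characteristic, Theorem~\ref{main}(a) applied to $R$ and $R/(0)^\ac$ confirms that statement for our germs.
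\end{eg}

One case is left open by our results.

\begin{problem}
In positive characteristic, do isomorphisms $X_m^o\cong Y_m^o$ for all $m$, not assumed to commute with truncations, imply that $R\cong R'$?
\end{problem}

By Theorem~\ref{charp}, a positive answer would follow from an analogue of Proposition~\ref{single}. Our proof of that proposition does not carry over, because differentials do not detect equations that are $p$-th powers.

\begin{thebibliography}{dFEI18}

\bibitem[ABP04]{ABP04} B. Allison, S. Berman, and A. Pianzola, \emph{Covering algebras II: Isomorphism of loop algebras}, J. Reine Angew. Math. \textbf{571} (2004), 39--71.

\bibitem[Che57]{Che57} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. \textbf{65} (1957), 163--178.

\bibitem[CH23]{CH23} C. Chiu and H. Hauser, \emph{On the formal neighborhood of a degenerate arc}, arXiv:2310.15844.

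\bibitem[dFD20]{dFD20} T. de Fernex and R. Docampo, \emph{Differentials on the arc space}, Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[dFEI18]{dFEI18} T. de Fernex, L. Ein, and S. Ishii, \emph{Jet closures and the local isomorphism problem}, J. Algebra \textbf{501} (2018), 166--181; arXiv:1704.07494.

\bibitem[DL99]{DL99} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[ESS19]{ESS19} D. Erman, S. V Sam, and A. Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[IW10]{IW10} S. Ishii and J. Winkelmann, \emph{Isomorphisms of jet schemes}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{32} (2010), 19--23; arXiv:0908.1146.

\bibitem[Lip65]{Lip65} J. Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

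\bibitem[Mal20]{Mal20} D. Mallory, \emph{Triviality of arc closures and the local isomorphism problem}, J. Algebra \textbf{544} (2020), 47--61; arXiv:1811.12577.

\bibitem[Mus02]{Mus02} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem[Nas95]{Nas95} J. F. Nash, Jr., \emph{Arc structure of singularities}, Duke Math. J. \textbf{81} (1995), 31--38.

\bibitem[Ree58]{Ree58} R. Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. \textbf{68} (1958), 210--220.

\bibitem[Sai71]{Sai71} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\end{thebibliography}

\end{document}
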